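\documentclass[hidelinks]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\R{{\mathbf R}}
\def\d{{\partial}}
\def\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[A short proof of boundary-layer stability]{A short proof of the stability of dispersive boundary layers for scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antonelli, Marcati and Spinolo recently described the zero-dispersion limit of KdV-type equations on the half-line in the outflow regime. As long as the limiting conservation law has a smooth solution, the dispersive problem has a unique solution, which is the sum of the hyperbolic one, a boundary layer of arbitrary amplitude, and a remainder of size $\eps^{3/2}$ in the energy norm. We give a simpler proof of this theorem, under the same assumptions and with the same rate.

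The proof rests on a single energy inequality, for the time derivative of the remainder. We derive it for a regularized problem which is an ordinary differential equation in a Sobolev space, and it gives existence, regularity and stability together. It also shows that the time derivative of the remainder is of size $\eps^{3/2}$, and that the dispersive solution keeps the $H^4$ regularity of the initial datum.
\end{abstract}
\maketitle

\section{Introduction}
When the characteristics of a scalar conservation law leave the domain, a dispersive approximation of it requires a boundary condition that the limit cannot satisfy, and a boundary layer forms. The stability of this layer was proved by Antonelli, Marcati and Spinolo~\cite{AMS}. The aim of this paper is to give a short and self-contained proof of their theorem, including its existence and uniqueness part.

The dispersive problem is
\begin{equation}\label{eq:KdV}
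\left\{\begin{aligned}
&\d_tu^\eps+\d_x[f(u^\eps)]+\eps^2\d_{xxx}u^\eps=0,\qquad t>0,\ x>0,\\
&u^\eps|_{t=0}=u_{in},\quad u^{\eps}|_{x=0}=u_b,
\end{aligned}\right.
\end{equation}
where, for a constant $c>0$ and an open interval $J\subseteq\R$,
\begin{equation}\label{eq:c}
f\in C^4(\R),\qquad f'\le -c\quad\text{on }J.
\end{equation}
Its formal limit as $\eps\to0^+$ is
\begin{equation}\label{eq:cl}
\d_tu+\d_x[f(u)]=0,\qquad u|_{t=0}=u_{in},
\end{equation}
with no condition at $x=0$. Let $T_0>0$ be any time such that~\eqref{eq:cl} has a solution
\begin{equation}\label{eq:reg}
u\in C^0([0,T_0];H^4(\R_+)),
\end{equation}
and write $u^0(t):=u(t,0)$ for its trace. In~\cite{AMS} all solutions are understood to take values in $J$. The part of this convention that we need is that
\begin{equation}\label{eq:range}
u\text{ and }u_b\text{ take values in }J.
\end{equation}
The gap between $u_b$ and $u^0$ is bridged by the \emph{boundary-layer profile} $V(t,y)$. It is the solution of
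\begin{equation}\label{eq:bl}
\left\{\begin{aligned}
&\d_y[f(u^0+V)]+\d_{yyy}V=0,\qquad y>0,\\
&V(t,0)=u_b(t)-u^0(t),\qquad \lim_{y\to+\infty}V(t,y)=0
\end{aligned}\right.
\end{equation}
for which $u^0+V$ takes values in $J$, see Lemma~\ref{l:bl}. The \emph{remainder} $w^\eps$ is then defined by
\begin{equation}\label{eq:exp}
u^\eps(t,x)=u(t,x)+V\left(t,\frac x\eps\right)+w^\eps(t,x).
\end{equation}
Parts (i) and (ii) of the following statement are \cite[Theorem~1.1]{AMS}. Part (iii) is a by-product of our proof.

\begin{theorem}\label{t:main}
Let \eqref{eq:c}, \eqref{eq:reg} and \eqref{eq:range} hold, and let the data $u_{in}\in H^4(\R_+)$ and $u_b\in H^4([0,T_0])$ satisfy
\begin{equation}\label{eq:comp}
u_b(0)=u_{in}(0),\qquad u_{in}'''(0)=0,\qquad u_{in}'(0)=0,\qquad u_b'(0)=0.
\end{equation}
There are $\eps_\ast,K_\ast>0$, depending only on $T_0$, $\|u_b-u^0\|_{C^3}$, $\|f\|_{C^4}$, $c$ and $\|u\|_{C^0(H^4)}$, with the following properties for $0<\eps\le\eps_\ast$.
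\begin{itemize}
\item[(i)] Problem~\eqref{eq:KdV} has exactly one solution
\[
u^\eps\in C^0([0,T_0];H^2(\R_+))\cap L^\infty([0,T_0];H^3(\R_+)).
\]
\item[(ii)] The remainder satisfies
\begin{equation}\label{eq:main}
\int_{\R_+}\Big[(w^\eps)^2+\frac{\eps^2}{2}(\d_xw^\eps)^2\Big](t,x)\,dx\le K_\ast\eps^3\qquad\text{for all }t\in[0,T_0].
\end{equation}
Hence $w^\eps\to0$ as $\eps\to0^+$, both in $C^0([0,T_0];H^1(\R_+))$ and uniformly.
\item[(iii)] The bound~\eqref{eq:main} also holds for $\d_tw^\eps$, for almost every $t$. Moreover, $u^\eps$ belongs to $C^0([0,T_0];H^3(\R_+))\cap L^\infty([0,T_0];H^4(\R_+))$.
\end{itemize}
\end{theorem}

The only earlier proof that we know is the one in~\cite{AMS}, which has three main stages. The bound~\eqref{eq:main} is first derived from an energy estimate for $w^\eps$ and a continuity argument. Approximate solutions are then built by adding the term $-\nu\d_{txx}w^\eps$, as in Bona and Winther~\cite{BonaWinther}. This involves a change of variables to a moving domain, a Green function and a local fixed point argument. Finally, compactness as $\nu\to0^+$ is obtained from a second energy estimate and a second continuity argument, for the time derivative. The second estimate uses the first, and has $\eps^2$ in place of $\eps^3$.

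Two observations shorten this scheme. The first is that \emph{the energy estimate for $w^\eps$ can be dropped}. The whole error produced by the approximation $u+V$ is the $x$-derivative of one function $R$, and $R$, $\d_tR$, $\d_{tt}R$ are all $O(\eps^{3/2})$ in $L^2$. As a result, the estimate for $\d_tw^\eps$ closes by itself with the rate $\eps^3$, and~\eqref{eq:main} follows by integrating in time. The second is that \emph{the regularizing term $\nu\d_{txxx}w^\eps$ turns the problem into an ordinary differential equation} in $H^3\cap H^1_0$, because the inverse of $1+\nu\d_{xxx}$ gains all three derivatives. This term needs no additional boundary condition and has a favorable sign in the energy identity. The approximate solutions exist on all of $[0,T_0]$ by the Cauchy--Lipschitz theorem, they are regular enough to justify every computation, and a subsequence converges by the Arzel\`a--Ascoli theorem.

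Several ingredients are taken from~\cite{AMS}, and are proved again below: the first order equation for the profile, the factorization~\eqref{eq:H}, the $L^2$ uniqueness argument and, above all, the use of the linearized energy, which is coercive by~\eqref{eq:c}. Up to its sign, our multiplier differs from that of \cite[\S4.3]{AMS} by a function of time. Regularizing the KdV equation by a mixed derivative, in the manner of the model of~\cite{BBM}, goes back to Bona and Smith~\cite{BonaSmith} on the line and to~\cite{BonaWinther} on the half-line. Our variant replaces $\d_{xxx}$ by its Yosida approximation, see~\cite{Pazy}. Estimating a time derivative and reading the space derivatives off the equation is also a classical device, used for instance by Kato~\cite{Kato} for Schr\"odinger equations.

For fixed $\eps$, the well-posedness of KdV-type equations on the half-line is known for much rougher data when the flux is a power, see~\cite{BonaSunZhang,CollianderKenig,Holmer}. We use none of these results. Energy methods on the half-line also yield the stability of solitons~\cite{CavalcanteMunoz}. On the whole line, the zero-dispersion limit is studied in~\cite{LaxLevermore} by inverse scattering, and in~\cite{MasoeroRaimondo} for general fluxes before the gradient catastrophe. The viscous counterpart of Theorem~\ref{t:main} is due to Xin~\cite{Xin}. Further references can be found in~\cite{AMS}.

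\begin{remark}
The proof uses only the $C^3$ regularity of $u_b$, and it uses the last two conditions in~\eqref{eq:comp} only through their consequence $u_b'(0)=-f'(u_{in}(0))u_{in}'(0)$. Solutions that tend to a constant $\bar u\neq0$ at infinity are covered by passing to the flux $f(\bar u+\cdot)$. With $\bar u<0$, this includes the KdV flux $f(u)=3u^2$.
\end{remark}

\subsection*{Paper outline}
Section~\ref{s:bl} contains the decay estimates for the profile, and \S\ref{s:main} the energy estimate for the regularized remainder. In \S\ref{s:wp} we prove uniqueness, solve the regularized problem and remove the regularization, which completes the proof of Theorem~\ref{t:main}. Two elementary lemmas on ordinary differential equations are proved in the appendices.

\begin{remark}\label{r:cut}
Let $M:=\|u\|_{L^\infty}+\|u_b-u^0\|_{C^0}$. The norm $\|f\|_{C^4}$ in Theorem~\ref{t:main} may be taken on $[-M-2,M+2]$. Indeed, multiply $f$ by a cutoff supported in this interval and equal to $1$ on $[-M-1,M+1]$, and intersect $J$ with $]{-M}-1,M+1[$. This changes neither $u$ nor $V$, and $|u|+|V|\le M$ by Lemma~\ref{l:bl}. The solution that we construct for the new flux has $|w^\eps|\le1$, so it also solves the original problem. We therefore assume from now on that $f$ and its first four derivatives are bounded. The uniqueness proofs in \S\ref{s:uni} and Appendix~\ref{a:bl} do not use this reduction.
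\end{remark}

\subsection*{Notation}
We always take $0<\eps\le1$. The symbol $\hat C$ stands for a constant, not always the same, that depends only on the five quantities listed in Theorem~\ref{t:main}. In particular, it depends neither on $\eps$ nor on the regularization parameter $\nu$. Unless otherwise indicated, function spaces and integrals are taken over $\R_+=\,]0,+\infty[$, and $C^k(B)$, $L^\infty(B)$ are spaces of functions from $[0,T_0]$ to a Banach space $B$. We set
\[
X:=H^3\cap H^1_0,\qquad \|v\|_\eps^2:=\|v\|_{L^2}^2+\eps^2\|v'\|_{L^2}^2,
\]
and give $X$ the $H^3$ norm. We will use the inequality
\begin{equation}\label{eq:sob}
\|v\|_{L^\infty}^2\le2\|v\|_{L^2}\|v'\|_{L^2}\le\eps^{-1}\|v\|_\eps^2,\qquad v\in H^1,
\end{equation}
and the identities
\begin{equation}\label{eq:ibp}
\int v'''v\,dx=\frac12v'(0)^2,\qquad -\int v'''v''\,dx=\frac12v''(0)^2,\qquad v\in X.
\end{equation}

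\section{Preliminary estimates on the boundary-layer profile}\label{s:bl}
We begin with the time regularity of $u$. The functions $F_k(v):=\int_0^vf'(s)^k\,ds$ are of class $C^4$ and vanish at $0$, so $F_k(u)\in C^0(H^4)$. By~\eqref{eq:cl} we have $\d_tF_k(u)=-\d_xF_{k+1}(u)$, and hence $\d_t^ku=(-\d_x)^kF_k(u)$. Thus $u\in C^k(H^{4-k})$ for $k\le3$, with norm at most $\hat C$. By the Sobolev embedding, $u^0\in C^3([0,T_0])$ with $\|u^0\|_{C^3}\le\hat C$, and
\begin{equation}\label{eq:u}
|\d_t^ku|\le\hat C,\qquad|\d_t^k(u-u^0)|\le\hat Cx,\qquad\|\d_t^k\d_{xx}u\|_{L^2}\le\hat C\qquad(k=0,1,2).
\end{equation}

All our information on $V$ comes from a first order equation. For $p\in J$ and $p+v\in J$, define
\[
\kappa(p,v):=\Big(-2\int_0^1(1-s)f'(p+sv)\,ds\Big)^{1/2},\qquad G(p,v):=v\,\kappa(p,v).
\]
By~\eqref{eq:c} we have $\sqrt c\le\kappa\le\|f'\|_{L^\infty}^{1/2}$, so $\kappa$ is of class $C^3$ with $\|\kappa\|_{C^3}\le\hat C$. Taylor's formula gives $\frac12G^2=-\int_0^v[f(p+s)-f(p)]\,ds$. Differentiating in $v$, we find
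\begin{equation}\label{eq:G}
G\,\d_vG=f(p)-f(p+v),\qquad \d_vG=-\frac1\kappa\int_0^1f'(p+sv)\,ds\ge2\gamma,
\end{equation}
where $2\gamma:=c\,\|f'\|_{L^\infty}^{-1/2}\le\sqrt c$.

\begin{lemma}\label{l:bl}
For each $t\in[0,T_0]$, problem~\eqref{eq:bl} has exactly one $C^3$ solution such that $u^0+V$ takes values in $J$. It is the solution of
\begin{equation}\label{eq:first}
\d_yV=-G(u^0,V),\qquad V(t,0)=u_b(t)-u^0(t),
\end{equation}
and it satisfies $|V(t,y)|\le|V(t,0)|e^{-\sqrt c\,y}$.
\end{lemma}

The proof is in Appendix~\ref{a:bl}. Equation~\eqref{eq:first} also controls all the time derivatives of $V$ that we need.

\begin{lemma}\label{l:decay}
The functions $V$ and $\d_yV$ are of class $C^3$ in $(t,y)$, and
\begin{equation}\label{eq:decay}
|\d_t^kV(t,y)|+|\d_y\d_t^kV(t,y)|\le\hat Ce^{-\gamma y}\qquad(k=0,1,2,3).
\end{equation}
Moreover, $V(0,\cdot)=\d_tV(0,\cdot)=0$.
\end{lemma}

\begin{proof}
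Since $G$, $u^0$ and $u_b$ are of class $C^3$, the regularity follows from the smooth dependence of the solution of~\eqref{eq:first} on parameters. Let $V_k:=\d_t^kV$. We show by induction that
\begin{equation}\label{eq:ind}
|V_k(t,y)|\le\hat C(1+y)^ke^{-2\gamma y}.
\end{equation}
The case $k=0$ is in Lemma~\ref{l:bl}. For $1\le k\le3$, differentiating~\eqref{eq:first} $k$ times in $t$ gives
\begin{equation}\label{eq:Vk}
\d_yV_k+\d_vG(u^0,V)\,V_k=S_k.
\end{equation}
Each term of $S_k$ is a product of a derivative of $G$ of order at most $k$, of derivatives of $u^0$ of order at most $k$, and of functions $V_j$ with $1\le j<k$. If no such $V_j$ occurs, the derivative of $G$ is of the form $\d_p^iG=V\d_p^i\kappa$. So every term contains one of $V_0,\dots,V_{k-1}$, and by the induction hypothesis its other factors are bounded. Hence $|S_k|\le\hat C(1+y)^{k-1}e^{-2\gamma y}$. Since $\d_vG\ge2\gamma$, we have
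\[
|V_k(t,y)|\le\|u_b-u^0\|_{C^3}\,e^{-2\gamma y}+\int_0^ye^{-2\gamma(y-s)}|S_k(t,s)|\,ds,
\]
and~\eqref{eq:ind} follows. Together with~\eqref{eq:first} and~\eqref{eq:Vk}, it implies~\eqref{eq:decay}.

By~\eqref{eq:comp} we have $V(0,0)=0$, so $V(0,\cdot)=0$. Therefore $S_1=-V\,\d_p\kappa\,(u^0)'$ vanishes at $t=0$. Since $V_1(0,0)=u_b'(0)+f'(u_{in}(0))u_{in}'(0)=0$, equation~\eqref{eq:Vk} gives $V_1(0,\cdot)=0$.
\end{proof}

\section{Proof of the stability estimate}\label{s:main}
In \S\ref{s:eq} we write the equation for the remainder in conservation form and regularize it. In \S\ref{s:energy} we estimate the solutions of the regularized problem, whose existence is shown in \S\ref{s:app}.

\subsection{The regularized equation for the remainder}\label{s:eq}
In this subsection $V$ is evaluated at $(t,x/\eps)$ unless its arguments are shown. Set $u_a:=u+V$. By~\eqref{eq:u} and Lemma~\ref{l:decay},
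\begin{equation}\label{eq:ua}
u_a\in C^2(H^1),\qquad|\d_tu_a|+|\d_{tt}u_a|\le\hat C,\qquad u_a|_{t=0}=u_{in},\qquad u_a|_{x=0}=u_b.
\end{equation}
Both $u$ and $u^0+V$ lie in $J$. The distance from $u_a$ to $J$ is therefore at most $\min\{|V|,|u-u^0|\}\le(\hat Cxe^{-\gamma x/\eps})^{1/2}\le\hat C\sqrt\eps$, so that
\begin{equation}\label{eq:sign}
f'(u_a)\le-c+\hat C\sqrt\eps.
\end{equation}
By~\eqref{eq:G} and~\eqref{eq:first} we have $\d_{yy}V=f(u^0)-f(u^0+V)$. Combining this with~\eqref{eq:cl}, we obtain
\begin{equation}\label{eq:res}
\d_tu_a+\d_x[f(u_a)]+\eps^2\d_{xxx}u_a=\d_xR,
\end{equation}
where
\[
R:=\eps^2\d_{xx}u-\eps\int_{x/\eps}^{+\infty}\d_tV(t,y)\,dy+H
\]
and
\begin{equation}\label{eq:H}
\begin{split}
H&:=f(u+V)-f(u)-f(u^0+V)+f(u^0)\\
&\phantom{:}=(u-u^0)\,V\int_0^1\!\!\int_0^1f''\big(u^0+r(u-u^0)+sV\big)\,dr\,ds.
\end{split}
\end{equation}

\begin{lemma}\label{l:R}
We have $R\in C^2(L^2)\cap C^1(H^1)$, $R|_{t=0}=\eps^2u_{in}''$ and
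\[
\|\d_t^kR(t)\|_{L^2}\le\hat C\eps^{3/2}\qquad(k=0,1,2,\quad 0\le t\le T_0).
\]
\end{lemma}

\begin{proof}
The term $\eps^2\d_{xx}u$ has the stated regularity, and it obeys the bound by~\eqref{eq:u}. Let $Q:=R-\eps^2\d_{xx}u$. The double integral in~\eqref{eq:H} and its first two time derivatives are bounded by $\hat C$. Hence~\eqref{eq:u} and~\eqref{eq:decay} give
\[
|\d_t^kQ(t,x)|\le\hat C(\eps+x)e^{-\gamma x/\eps}\qquad(k=0,1,2),
\]
and the $L^2$ norm of the right-hand side is at most $\hat C\eps^{3/2}$. These derivatives are continuous in $(t,x)$. So are $\d_xQ$ and $\d_{tx}Q$, which by~\eqref{eq:decay} also decay exponentially in $x$, uniformly in $t$. The regularity of $Q$ follows by dominated convergence. Finally, $Q|_{t=0}=0$ by the last assertion of Lemma~\ref{l:decay}.
\end{proof}

By~\eqref{eq:ua} and~\eqref{eq:res}, the function $u_a+w$ solves~\eqref{eq:KdV} if and only if $w$ solves the following problem with $\nu=0$:
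\begin{equation}\label{eq:w}
\left\{\begin{aligned}
&\d_tw+\d_x\big[f(u_a+w)-f(u_a)+R+\eps^2\d_{xx}w+\nu\d_{txx}w\big]=0,\\
&w|_{t=0}=0,\qquad w|_{x=0}=0.
\end{aligned}\right.
\end{equation}
Our regularized problem is~\eqref{eq:w} with $\nu>0$.

\subsection{The energy estimate}\label{s:energy}

\begin{proposition}\label{p:est}
There are $\eps_\ast,K>0$, depending only on the quantities listed in Theorem~\ref{t:main}, such that the following is true. If $0<\eps\le\eps_\ast$, $\nu>0$ and $w\in C^2(X)$ solves~\eqref{eq:w}, then
\[
\|\d_tw(t)\|_\eps^2\le K\eps^3\qquad\text{for all }t\in[0,T_0].
\]
\end{proposition}

\begin{proof}
Set $z:=\d_tw\in C^1(X)$ and $Y(t):=\|z(t)\|_\eps^2$.

\smallskip\noindent
{\bf Step 1: the initial value.} At $t=0$, equation~\eqref{eq:w} and Lemma~\ref{l:R} show that $z_0:=z(0)$ satisfies
\[
z_0+\nu z_0'''=h,\qquad h:=-\eps^2u_{in}'''.
\]
Note that $h\in H^1_0$ by~\eqref{eq:comp}. We multiply by $z_0-\eps^2z_0''$ and integrate. The terms containing $\nu$ are nonnegative by~\eqref{eq:ibp}, so
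\[
\|z_0\|_\eps^2\le\int(hz_0+\eps^2h'z_0')\,dx\le\|h\|_\eps\|z_0\|_\eps.
\]
Hence $Y(0)\le\|h\|_\eps^2\le\hat C\eps^4$.

\smallskip\noindent
{\bf Step 2: the energy identity.} The expression in square brackets in~\eqref{eq:w} belongs to $C^1(H^1)$. Differentiating in time, we get
\begin{equation}\label{eq:z}
\d_tz+\d_x\Psi=0,\qquad\Psi:=-bz+g+\eps^2\d_{xx}z+\nu\d_{txx}z\in C^0(H^1),
\end{equation}
where $b\in C^1(L^\infty)$ and $g\in C^1(L^2)$ are given by
\[
b:=-f'(u_a+w),\qquad g:=\big[f'(u_a+w)-f'(u_a)\big]\d_tu_a+\d_tR.
\]
Multiplying~\eqref{eq:z} by its own flux $\Psi$ gives $\int\Psi\,\d_tz\,dx=\frac12\Psi(t,0)^2$. On the other hand, $\d_tz$ vanishes at $x=0$, so an integration by parts yields
\[
\int\Psi\,\d_tz\,dx=-\int\big[bz\,\d_tz-g\,\d_tz+\eps^2\d_xz\,\d_{tx}z+\nu(\d_{tx}z)^2\big]\,dx.
\]
Therefore the energy
\[
E(t):=\int\big[bz^2+\eps^2(\d_xz)^2-2gz\big]\,dx
\]
satisfies
\begin{equation}\label{eq:E}
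E'(t)+\Psi(t,0)^2+2\nu\|\d_{tx}z\|_{L^2}^2=\int\big[z^2\,\d_tb-2z\,\d_tg\big]\,dx.
\end{equation}
Only time derivatives of the coefficients appear on the right, which is why the steepness of the layer does no harm. They are
\begin{align*}
\d_tb&=-f''(u_a+w)(\d_tu_a+z),\\
\d_tg&=f''(u_a+w)\,z\,\d_tu_a+\big[f''(u_a+w)-f''(u_a)\big](\d_tu_a)^2\\
&\quad+\big[f'(u_a+w)-f'(u_a)\big]\d_{tt}u_a+\d_{tt}R.
\end{align*}
Since $w(0)=0$, we have $\|w(t)\|_{L^2}^2\le T_0\int_0^tY\,ds$. Using~\eqref{eq:ua} and Lemma~\ref{l:R}, we conclude that
\begin{equation}\label{eq:coef}
\begin{gathered}
|\d_tb|\le\hat C(1+|z|),\qquad\|g(t)\|_{L^2}^2\le\hat C\Big(\eps^3+\int_0^tY\,ds\Big),\\
\|\d_tg(t)\|_{L^2}^2\le\hat C\Big(\eps^3+Y(t)+\int_0^tY\,ds\Big).
\end{gathered}
\end{equation}

\smallskip\noindent
{\bf Step 3: conclusion.} By Step~1, $Y(0)<\eps^2$ if $\eps_\ast$ is small. Let $T^\ast\le T_0$ be the largest time such that $Y\le\eps^2$ on $[0,T^\ast]$. On this interval $|z|\le\sqrt\eps$ by~\eqref{eq:sob}, and hence $|w|\le T_0\sqrt\eps$. By~\eqref{eq:sign}, it follows that $b\ge c-\hat C\sqrt\eps\ge c/2$ if $\eps_\ast$ is small. Since $2|gz|\le\frac c4z^2+\frac4cg^2$, we obtain
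\[
\min\{c/4,1\}\,Y(t)\le E(t)+\frac4c\|g(t)\|_{L^2}^2\qquad\text{on }[0,T^\ast].
\]
Moreover, Step~1, \eqref{eq:E} and~\eqref{eq:coef} give
\[
E(0)\le\hat C\eps^3,\qquad E'(t)\le\hat C\Big(\eps^3+Y(t)+\int_0^tY\,ds\Big)\qquad\text{on }[0,T^\ast].
\]
We integrate the last inequality and use the bound on $g$ in~\eqref{eq:coef} to get
\[
Y(t)\le\hat C\eps^3+\hat C\int_0^tY\,ds\qquad\text{on }[0,T^\ast].
\]
By Gr\"onwall's lemma, $Y\le K\eps^3$ on $[0,T^\ast]$ with $K:=\hat Ce^{\hat CT_0}$. We finally require $K\eps_\ast<1$. Then $Y(T^\ast)<\eps^2$, and the continuity of $Y$ forces $T^\ast=T_0$.
\end{proof}

\section{Proof of the well-posedness and of Theorem~\ref{t:main}}\label{s:wp}
We prove uniqueness in \S\ref{s:uni}, solve~\eqref{eq:w} for $\nu>0$ in \S\ref{s:app}, and let $\nu\to0^+$ in \S\ref{s:limit}. The value $\eps\in\,]0,\eps_\ast]$ is fixed throughout.

\subsection{Uniqueness}\label{s:uni}
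Let $u_1,u_2\in C^0(H^2)\cap L^\infty(H^3)$ solve~\eqref{eq:KdV}. Their difference $v:=u_1-u_2\in L^\infty(X)$ satisfies
\[
\d_tv+\d_x(mv)+\eps^2\d_{xxx}v=0,\qquad m:=\int_0^1f'(u_2+sv)\,ds.
\]
The functions $u_i$ and $\d_xu_i$ are bounded, hence so are $m$ and $\d_xm$. In particular $\d_tv\in L^\infty(L^2)$. Multiplying by $2v$ and using~\eqref{eq:ibp}, we get for almost every $t$
\[
\frac d{dt}\|v\|_{L^2}^2+\eps^2\big(\d_xv(t,0)\big)^2=-\int v^2\,\d_xm\,dx\le\|\d_xm\|_{L^\infty}\|v\|_{L^2}^2.
\]
Since $v(0)=0$, Gr\"onwall's lemma gives $v=0$.

\subsection{Existence for the regularized problem}\label{s:app}
The following lemma is proved in Appendix~\ref{a:L}.

\begin{lemma}\label{l:L}
For every $\nu>0$, the operator $L_\nu:=1+\nu\d_{xxx}$ is an isomorphism from $X$ onto $L^2$. Furthermore, if $v\in H^1$ and $v'''\in L^2$, then $v\in H^3$ and
\begin{equation}\label{eq:H3}
\|v\|_{H^3}\le C\big(\|v\|_{H^1}+\|v'''\|_{L^2}\big)
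\end{equation}
for an absolute constant $C$.
\end{lemma}

\begin{proposition}\label{p:ex}
For every $\nu>0$, problem~\eqref{eq:w} has a solution $w^{\eps\nu}\in C^2(X)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:L}, problem~\eqref{eq:w} is the Cauchy problem $\frac{dw}{dt}=\mathcal F(t,w)$, $w(0)=0$, in the Hilbert space $X$, where
\[
\mathcal F(t,w):=-L_\nu^{-1}\d_x\big[f(u_a(t)+w)-f(u_a(t))+R(t)+\eps^2\d_{xx}w\big].
\]
The map $v\mapsto f(v)-f(0)$ from $H^1$ to itself is of class $C^1$ and is Lipschitz on bounded sets. Since $u_a,R\in C^1(H^1)$, the map $\mathcal F:[0,T_0]\times X\to X$ is of class $C^1$ and is Lipschitz on bounded sets. Since $f'$ is bounded, we also have $\|\mathcal F(t,w)\|_X\le C_{\eps,\nu}(1+\|w\|_X)$. By the Cauchy--Lipschitz theorem the solution exists on all of $[0,T_0]$, and it is of class $C^2$ because $\mathcal F$ is of class $C^1$.
\end{proof}

\subsection{Removing the regularization}\label{s:limit}
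By Proposition~\ref{p:est},
\begin{equation}\label{eq:lip}
\|w^{\eps\nu}(t)-w^{\eps\nu}(s)\|_\eps\le\sqrt K\,\eps^{3/2}|t-s|\qquad\text{for all }s,t\in[0,T_0].
\end{equation}
Since $w^{\eps\nu}(0)=0$, the functions $w^{\eps\nu}$ are bounded, Lipschitz in $t$ and $\frac12$-H\"older in $x$, uniformly in $\nu$. By the Arzel\`a--Ascoli theorem, along a sequence $\nu\to0^+$ they converge locally uniformly on $[0,T_0]\times[0,+\infty[$ to a function $w^\eps$, which vanishes at $t=0$ and at $x=0$. Every term of~\eqref{eq:w} converges in the sense of distributions, and $\nu\d_{txxx}w^{\eps\nu}\to0$. Thus $u^\eps:=u_a+w^\eps$ solves~\eqref{eq:KdV}.

For each $t$ the convergence also holds weakly in $H^1$, so $w^\eps$ satisfies~\eqref{eq:lip}. Taking $s=0$, we get $\|w^\eps(t)\|_\eps^2\le KT_0^2\eps^3$ for every $t$. Letting $s\to t$, we get $\|\d_tw^\eps(t)\|_\eps^2\le K\eps^3$ for almost every $t$. This proves~\eqref{eq:main} and the first claim in (iii), with $K_\ast:=K\max\{1,T_0^2\}$. It also gives, with~\eqref{eq:sob},
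\[
\|w^\eps(t)\|_{H^1}^2\le K_\ast\eps,\qquad\|w^\eps(t)\|_{L^\infty}^2\le K_\ast\eps^2.
\]
These bounds imply the convergence stated in (ii). After decreasing $\eps_\ast$ so that $K_\ast\eps_\ast^2\le1$, they also give the inequality $|w^\eps|\le1$ required in Remark~\ref{r:cut}.

It remains to check the regularity of $u^\eps$. We know that $u^\eps$ is Lipschitz from $[0,T_0]$ to $H^1$, so $\d_tu^\eps\in L^\infty(H^1)$, and that
\[
\eps^2\d_{xxx}u^\eps=-\d_tu^\eps-f'(u^\eps)\,\d_xu^\eps.
\]
The right-hand side lies in $L^\infty(L^2)$, so $u^\eps\in L^\infty(H^3)$ by~\eqref{eq:H3}. The right-hand side then lies in $L^\infty(H^1)$, so $u^\eps\in L^\infty(H^4)$. By continuity in $H^1$ and weak compactness, the $H^4$ bound holds at every time. The interpolation inequality $\|v\|_{H^3}\le C\|v\|_{H^1}^{1/3}\|v\|_{H^4}^{2/3}$, applied to $v=u^\eps(t)-u^\eps(s)$, now shows that $u^\eps\in C^0(H^3)$. Together with \S\ref{s:uni}, this proves (i) and (iii), and the proof of Theorem~\ref{t:main} is complete. \qed

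\appendix
\section{Proof of Lemma~\ref{l:bl}}\label{a:bl}
Fix $t$. Equation~\eqref{eq:first} reads $\d_yV=-\kappa(u^0,V)V$, with $\kappa\ge\sqrt c$. Its solution does not change sign and moves monotonically towards $0$. Hence $u^0+V$ stays in the segment with endpoints $u_b$ and $u^0$, which is a compact subset of $J$. The solution therefore exists for all $y\ge0$, and $|V(t,y)|\le|V(t,0)|e^{-\sqrt c\,y}$. By~\eqref{eq:G},
\[
\d_{yy}V=(G\,\d_vG)(u^0,V)=f(u^0)-f(u^0+V),
\]
and one more differentiation gives~\eqref{eq:bl}.

Let $\tilde V$ be another solution of~\eqref{eq:bl} such that $u^0+\tilde V$ takes values in $J$. The function $\d_{yy}\tilde V+f(u^0+\tilde V)-f(u^0)$ is constant in $y$. This constant is the limit of $\d_{yy}\tilde V$ at infinity, and it is $0$ because $\tilde V$ is bounded. As $f$ decreases on $J$, the difference $D:=\tilde V-V$ satisfies
\[
D\,\d_{yy}D=-D\big[f(u^0+\tilde V)-f(u^0+V)\big]\ge0.
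\]
So $D^2$ is convex. It vanishes at $y=0$ and at infinity, and hence $D=0$. \qed

\section{Proof of Lemma~\ref{l:L}}\label{a:L}
The operator $L_\nu:X\to L^2$ is bounded. It is injective because $\int vL_\nu v\,dx\ge\|v\|_{L^2}^2$ by~\eqref{eq:ibp}. Given $h\in L^2$, extend it by zero to $\R$ and define $v_1\in H^3(\R)$ through its Fourier transform, $\hat v_1(\xi):=\hat h(\xi)/(1-i\nu\xi^3)$. Then
\[
v(x):=v_1(x)-v_1(0)\exp(-\nu^{-1/3}x)
\]
belongs to $X$ and satisfies $L_\nu v=h$ on $\R_+$. Thus $L_\nu$ is bijective, and its inverse is bounded by the open mapping theorem.

Now let $v\in H^1$ with $v'''\in L^2$. The function $q:=v-L_1^{-1}(v+v''')$ is square integrable and solves $q+q'''=0$ with $q(0)=v(0)$. The roots of $1+\lambda^3$ other than $-1$ have positive real part, so $q(x)=v(0)e^{-x}$. This gives $v\in H^3$ and~\eqref{eq:H3}. \qed

\end{document}
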